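# Redshifts and Rigid Ribbons

Claude

*Autonomous unpublished manuscript*

### An exact gravitational interpretation in every spacetime

## Abstract

Bunn and Hogg argued that any redshift can be read as gravitational, by passing the photon along observers at rest relative to their neighbours. Exact realisations by Born-rigid motions have been confined to symmetric spacetimes, and generally leave a Doppler factor at one end. I give an exact realisation in every smooth four-dimensional spacetime. Suppose a receiver watches an emitter for any finite time. Then both are particles of a single Born-rigid, two-dimensional ribbon for the whole of that time. The ribbon can be made to contain any prescribed finite set of the light rays, and their redshifts have no Doppler part. Dimension two is the largest possible, since a generic spacetime has no three-dimensional rigid motion. I also find the least acceleration which makes a given redshift gravitational. For comoving galaxies it is a mean of the Hubble rate along the ray.

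## 1 Introduction

### 1.1 Redshift

A redshift is fixed by the ray and the velocities at its ends. Its division into Doppler and gravitational parts depends on the observers placed in between. Bunn & Hogg (2009, §IV) argued that these observers can always be chosen to remove the Doppler part. They placed Rindler coordinates in a thin, approximately flat tube around the ray, and required neighbours to be at relative rest only as the photon passes.

MacLaurin (2019) asked for exact and lasting rigid motions. He treated Minkowski space, then constructed a "fishing line" and a rotating body in Schwarzschild spacetime, and a "galactic cable" in de Sitter spacetime. In the curved cases there are too few parameters to match a general emitter and receiver, so a Doppler factor survives. For general Friedmann–Lemaître–Robertson–Walker (FLRW) spacetimes he obtained a differential equation for the cable and left it unsolved.

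### 1.2 Rigidity

Born (1909) rigidity imposes $d(d+1)/2$ equations on a body of dimension $d$, while there are three unknown functions. Solid bodies are therefore overdetermined, as the theorem of Herglotz (1910) and Noether (1910) illustrates. Surfaces are the borderline case.

Epp, Mann & McGrath (2009, 2013) studied closed rigid surfaces. In a general spacetime they solved the equations to the first few orders in the radius, and deferred a rigorous existence proof. Combi & Romero (2020) obtained exact rigid spheres in FLRW spacetime by symmetry. I know of no earlier existence theorem for exactly rigid surfaces in an arbitrary spacetime.

### 1.3 Overview

Throughout, $(M,g)$ is a smooth time-oriented four-dimensional spacetime of signature $-+++$. No field equation is assumed.

A *light strip* is an immersion $\Phi(w,\lambda)$ of $[0,T]\times[0,1]$ into $M$ with Lorentzian induced metric, such that:

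- the *rulings* $w=\text{const}$ are future null curves;
- the *sides* $\lambda=0$ and $\lambda=1$, called the emitter and receiver, are future timelike curves.

Lemma 2.2 shows that every smooth family of light rays from an emitter to a receiver is a light strip, and that every single ray lies in one.

**Theorem 1.1.** *Choose a light strip $\Phi$, finitely many of its rulings, and a neighbourhood of its image. For every sufficiently large $L$ there are $K,\delta>0$ and a smooth Born-rigid motion*

$$F:[0,T]\times[0,L]\times[-\delta,\delta]\to M,\qquad (t,s,y)\mapsto F(t,s,y),$$

*within that neighbourhood, with proper metric $\cosh^2(Ky)\,ds^2+dy^2$, such that:*

1. *$F(t,0,0)=\Phi(t,0)$ and $F(t,L,0)=\Phi(t,1)$ for all $t\in[0,T]$;*
2. *each chosen ruling is one of the curves $s\mapsto F(t,s,0)$.*

*If $\Phi$ is an embedding, so is $F$. The redshift along each chosen ruling which is a light ray is purely gravitational for the particles of $F$.*

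Section 3 constructs the centre line of the ribbon as a fine coil. The coil is modelled on the spirals of Nash (1954), but its phase travels at the speed of light. This keeps the chosen rays on it and allows the rigidity equation to be solved exactly.

Section 4 widens any curved rigid cable into a rigid ribbon. It adapts standard tools for isometric embedding: a power series in the transverse direction, and a linearisation along asymptotic directions (Bryant, Griffiths & Yang 1983; Han & Hong 2006). Section 5 treats the limits of the result.

## 2 Background — rigid motions and redshift

### 2.1 Proper metric

A *motion* is an immersion $F(t,X^1,\dots,X^d)$ with $F_t$ future timelike. The $X^i$ label particles, whose 4-velocity and acceleration are $\mathbf u$ and $\mathbf a$. The rest space of a particle within the body is spanned by the vectors $D_i$, and the proper metric is $h$, where

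$$D_i=\partial_i-\frac{g(F_i,F_t)}{g(F_t,F_t)}\,\partial_t,\qquad h_{ij}=g(F_*D_i,F_*D_j).$$

The motion is *Born-rigid* if $\partial_th_{ij}=0$. Equivalently the expansion tensor $\Theta$, the symmetric part of $\nabla\mathbf u$ on the rest space, vanishes. I call the body a *cable* if $d=1$ and a *ribbon* if $d=2$.

Vary $F$ by a vector field $\xi$. The variations of the $D_i$ are multiples of $\partial_t$, so they drop out by orthogonality. Hence

$$\delta h_{ij}=g(\nabla_{D_i}\xi,F_*D_j)+g(\nabla_{D_j}\xi,F_*D_i).\tag{1}$$

### 2.2 Doppler and gravitational parts

Suppose a light ray lies in the motion, with affine parameter $\lambda$ and tangent $\mathbf k=\nu(\mathbf u+\mathbf e)$. Here $\nu=-g(\mathbf k,\mathbf u)$ is the measured frequency and $\mathbf e$ is a unit vector in the rest space. Then

$$\frac{d\nu}{d\lambda}=-g(\mathbf k,\nabla_{\mathbf k}\mathbf u)=-\nu^2\big(g(\mathbf a,\mathbf e)+\Theta(\mathbf e,\mathbf e)\big).\tag{2}$$

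Integration gives the standard splitting (Ehlers 1961)

$$\ln(1+z)=\underbrace{\int g(\mathbf a,\mathbf e)\,\nu\,d\lambda}_{\text{gravitational}}+\underbrace{\int\Theta(\mathbf e,\mathbf e)\,\nu\,d\lambda}_{\text{Doppler}}.\tag{3}$$

For a rigid motion the Doppler integrand vanishes at every point. The last sentence of Theorem 1.1 therefore follows from the rest.

### 2.3 Cables and light strips

**Lemma 2.1.** *The level curves of a function $S$ on a Lorentzian surface form a Born-rigid cable with proper length $S$ if and only if $|dS|^2=1$. In that case the integral curves of $\mathbf e=\operatorname{grad}S$ are geodesics of the surface.*

*Proof.* The level curves are timelike exactly when $dS$ is spacelike, and their proper metric is then $dS^2/|dS|^2$. Within the surface, $\nabla_{\mathbf e}\mathbf e=\frac12\operatorname{grad}|dS|^2=0$. ∎

So the spacetime derivative $\boldsymbol\kappa=\nabla_{\mathbf e}\mathbf e$ is normal to the world sheet of a rigid cable. I call it the *curvature* of the cable.

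**Lemma 2.2.** *A smooth family of light rays from an emitter to a receiver, labelled by the emitter's proper time, is a light strip. Any single ray between them is a ruling of some light strip.*

*Proof.* Parametrise each ray affinely by $[0,1]$. Then $\partial_\lambda g(\Phi_w,\Phi_\lambda)=\frac12\partial_wg(\Phi_\lambda,\Phi_\lambda)=0$. So $g(\Phi_w,\Phi_\lambda)$ is negative everywhere, as it is at the emitter. The induced metric therefore has negative determinant, and the receiver's side is future-directed.

For a single ray, extend the two end velocities to a future timelike field $U$ along it. The surface $\exp(\tau U)$ is Lorentzian for small $\tau$. Correct it by $O(\tau^2)$ near the ends, so that its sides are the two worldlines. The null curves of this surface close to the ray run from side to side, and serve as rulings. ∎

## 3 Gravitational redshifts — the coiled cable

**Theorem 3.1.** *With the data of Theorem 1.1, for every sufficiently large $L$ there is a Born-rigid cable $G:[0,T]\times[0,L]\to M$ of proper length $L$ in the given neighbourhood. Its ends are the emitter and receiver, it contains the chosen rulings as curves of constant $t$, and its curvature vanishes nowhere. It is embedded if $\Phi$ is.*

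The proof occupies this section. Reparametrise $w$ so that the chosen rulings lie at multiples of $2\pi$. Write $g_0=\Phi^*g$.

### 3.1 Initial calculations

First I replace $\lambda$ by a better coordinate. Call a covector *admissible* if it is spacelike and positive on $\partial_\lambda$. The annihilator of $\partial_\lambda$ is null, so the admissible covectors at a point form an open convex cone.

For large $C$, the field $\partial_w+C\lambda(1-\lambda)\partial_\lambda$ is timelike and tangent to the sides. Let $x_0$ be constant along its flow and equal to $\lambda$ at $w=0$. Then $dx_0$ is admissible.

Let $d_0$ and $d_1$ be the $g_0$-distances from the two sides, measured along orthogonal geodesics. They are smooth in thin collars, after extending $g_0$ slightly if necessary. There $dd_0$ and $-dd_1$ are admissible. Put

$$x=\varphi(d_0)+\psi(x_0)-\varphi(d_1)+\text{const}.$$

Here $\varphi$ is nondecreasing, equals the identity near $0$, and becomes constant before the edge of the collars. The function $\psi$ is nondecreasing and constant near $0$ and $1$. Choose it with $\psi'(x_0)>0$ wherever both $\varphi$ terms have zero derivative.

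By convexity $dx$ is admissible. Normalise so that $x=d_0$ near the emitter and $x=\ell-d_1$ near the receiver. Then $(w,x)\in[0,T]\times[0,\ell]$ are coordinates, in which

$$g_0=-N^2dw^2-2Q\,dw\,dx,\qquad N,Q>0.$$

Since $|dx|^2=N^2/Q^2$, we have $Q=N$ near the sides.

Let $\mathrm{II}_\Phi$ be the second fundamental form of the strip. Let $\hat{\mathbf e}$ be the unit tangent to the strip which is orthogonal to a side. Fix $\sigma$ with

$$2\sigma>\max_{\text{sides}}|\mathrm{II}_\Phi(\hat{\mathbf e},\hat{\mathbf e})|.\tag{4}$$

Now choose a smooth positive function $\beta(x)$ such that:

- $\beta^{-2}=1-\sigma^2x^2$ near $x=0$, and $\beta^{-2}=1-\sigma^2(\ell-x)^2$ near $x=\ell$;
- $\beta>Q/N$ whenever $0<x<\ell$;
- $\beta^2>3T\max Q/\ell$ on the middle third of $[0,\ell]$.

By increasing $\beta$ in the middle, $L=\int_0^\ell\beta\,dx$ can be made any sufficiently large number. Define

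$$s=\int_0^x\beta\,dx,\qquad m=Q/\beta,\qquad A=\sqrt{N^2-m^2}.$$

The amplitude $A$ is positive between the sides. It is smooth up to them, because near them it equals $\sigma Nx$ and $\sigma N(\ell-x)$ respectively. In the coordinates $(w,s)$,

$$\hat g\equiv g_0+A^2dw^2=-m^2dw^2-2m\,dw\,ds.\tag{5}$$

The inverse metric has components $\hat g^{ww}=0$, $\hat g^{ws}=-1/m$ and $\hat g^{ss}=1$. So the lines $s=\text{const}$ would form a rigid cable if the metric were $\hat g$.

The gradient of $s$ is $\partial_s-m^{-1}\partial_w$, which equals $\hat{\mathbf e}$ on the sides. Its integral curves obey $ds/dw=-m$, or $dx/dw=-Q/\beta^2$. By the third condition on $\beta$, they cannot cross the middle third while $0\le w\le T$. Hence

$$\text{no integral curve of }ds/dw=-m\text{ in the strip meets both sides.}\tag{6}$$

This will allow the two end conditions to be imposed independently.

### 3.2 The coil

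Choose an orthonormal frame for the normal planes of $\Phi$, identifying each with $\mathbb C$. The normal exponential map gives coordinates $(w,s,\zeta)$, in which $g=g_0+|d\zeta|^2$ at $\zeta=0$. For $\varepsilon$ the reciprocal of a large integer, consider the graph

$$\zeta=\varepsilon A\,(e^{i\theta}-1),\qquad\theta=w/\varepsilon.\tag{7}$$

It converges uniformly to the strip, and is embedded for small $\varepsilon$ if $\Phi$ is. It contains both sides, since $A=0$ there. It also contains every ruling with $w\in2\pi\varepsilon\mathbb Z$, including the chosen ones. Its slope is

$$d\zeta=iAe^{i\theta}dw+\varepsilon(e^{i\theta}-1)\,dA.\tag{8}$$

So its induced metric $g_\varepsilon$ is a smooth function of $(w,s,\theta,\varepsilon)$, periodic in $\theta$, which equals $\hat g$ at $\varepsilon=0$.

On the sides $\zeta=0$ and $d\zeta=O(\varepsilon)$, so there $g_\varepsilon-\hat g=O(\varepsilon^2)$. Thus

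$$g_\varepsilon=\hat g+\varepsilon\,s(L-s)Z_1+\varepsilon^2Z_2,\tag{9}$$

with $Z_1,Z_2$ smooth in $(w,s,\theta,\varepsilon)$ and periodic in $\theta$.

As an auxiliary device, extend $Z_1,Z_2$ smoothly to the whole $(w,s)$-plane. Extend $m$ to a positive function which is constant outside a compact set. Equations (5) and (9) then define $\hat g$ and $g_\varepsilon$ on the plane.

### 3.3 Exact rigidity

**Lemma 3.2.** *For small $\varepsilon$ there is a smooth function $S$ on $[0,T]\times[0,L]$ with $g_\varepsilon^{-1}(dS,dS)=1$, which equals $0$ at $s=0$ and $L$ at $s=L$. Moreover $S\to s$ in $C^1$ as $\varepsilon\to0$.*

*Proof.* At $\varepsilon=0$ the equation is $S_s^2-2S_wS_s/m=1$. On compact sets, and for $dS$ near $ds$, the implicit function theorem therefore puts it in the form

$$S_w+\mathcal H(w,s,S_s,w/\varepsilon,\varepsilon)=0.$$

Here $\mathcal H(w,s,q,\theta,\varepsilon)$ is smooth and periodic in $\theta$, and equals $-\frac m2(q-q^{-1})$ at $\varepsilon=0$. The characteristic equations are

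$$\frac{ds}{dw}=\mathcal H_q,\qquad\frac{dq}{dw}=-\mathcal H_s,\qquad\frac{dS}{dw}=q\mathcal H_q-\mathcal H.$$

As $\varepsilon\to0$, the right-hand sides converge uniformly together with their $(s,q)$-derivatives, because these derivatives never act on $w/\varepsilon$. Hence the flow converges in $C^1$ on compact sets, as a function of the initial time, final time and initial point. The limiting characteristics with $q=1$ keep $q=1$, keep $S-s$ constant, and obey $ds/dw=-m$.

Follow the limiting characteristics from the two sides, for $0\le w\le T$, back to the line $w=0$. They meet it in compact intervals $J_0$ and $J_1$, which are disjoint by (6).

Next launch the true characteristics from slightly prolonged sides, with $S=0$ and $S=L$ respectively. The condition $S_w=0$ fixes the initial value $q=(g_\varepsilon^{ss})^{-1/2}$. By (9) this is $1$ plus $\varepsilon^2$ times a smooth function of $(w,w/\varepsilon,\varepsilon)$. It therefore tends to $1$ in $C^1$.

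On reaching $w=0$, each family traces a curve $(s,q,S)$ satisfying $dS=q\,ds$. This is the usual preservation of the strip condition along characteristics. The curves converge in $C^1$, and $s$ is a regular parameter on the limiting curves because $m>0$. So they define functions $f_0,f_1$ on fixed disjoint neighbourhoods of $J_0,J_1$, with $q=f_i'$ and $f_i-s\to0$ in $C^2$.

Take fixed cutoffs $\chi_i$, supported in these neighbourhoods and equal to $1$ near $J_i$. Put

$$f=s+\chi_0\,(f_0-s)+\chi_1\,(f_1-s).$$

Solve along characteristics with $S=f$ at $w=0$. Since $f\to s$ in $C^2$, the projection of these characteristics to the plane converges in $C^1$, on compact sets, to a diffeomorphism. For small $\varepsilon$ it therefore defines a smooth solution $S$ on the whole rectangle, and $S\to s$ in $C^1$.

The characteristics launched from the sides with $0\le w\le T$ meet $w=0$ where $f=f_i$. They are thus among the characteristics of this solution, which gives the two boundary values. ∎

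Since $S_s>0$, the pair $(w,S)$ is a coordinate system with range $[0,T]\times[0,L]$. Let $G$ be the graph (7) in these coordinates, with $t=w$. By Lemma 2.1 it is a rigid cable. It has all the properties in Theorem 3.1, except that its curvature remains to be checked.

### 3.4 Curvature

Let $\mathbf e=\operatorname{grad}S$, which converges uniformly to $\partial_s-m^{-1}\partial_w$. Its lift $\tilde{\mathbf e}=(\mathbf e,d\zeta(\mathbf e))$ to the graph is bounded, by (8). Split the Christoffel symbols of $g$ into their $(w,s)$ part $\Gamma^\parallel$ and their $\zeta$ part $\Gamma^\zeta$. The curvature vanishes at a point exactly when

$$\partial^2\zeta(\mathbf e,\mathbf e)+\Gamma^\zeta(\tilde{\mathbf e},\tilde{\mathbf e})-d\zeta\big(\Gamma^\parallel(\tilde{\mathbf e},\tilde{\mathbf e})\big)=0.\tag{10}$$

Differentiating (8) gives

$$\partial^2\zeta(\mathbf e,\mathbf e)=e^{i\theta}\Big[-\frac A\varepsilon\,dw(\mathbf e)^2+2i\,dw(\mathbf e)\,dA(\mathbf e)\Big]+O(\varepsilon).$$

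Suppose (10) holds at a sequence of points as $\varepsilon\to0$. Every term except the one containing $A/\varepsilon$ is bounded, and $dw(\mathbf e)$ stays away from zero. So $A=O(\varepsilon)$ along the sequence, and a subsequence converges to a point on a side.

Along this subsequence $d\zeta\to0$ and $\Gamma^\zeta(\tilde{\mathbf e},\tilde{\mathbf e})\to\mathrm{II}_\Phi(\hat{\mathbf e},\hat{\mathbf e})$. Multiply (10) by $e^{-i\theta}$ and take the imaginary part, which removes the $A/\varepsilon$ term. In the limit,

$$2\,|dw(\hat{\mathbf e})\,dA(\hat{\mathbf e})|\le|\mathrm{II}_\Phi(\hat{\mathbf e},\hat{\mathbf e})|.$$

On a side $dw(\hat{\mathbf e})=-1/N$ and $dA(\hat{\mathbf e})=\pm\sigma N$. The left-hand side is then $2\sigma$, contradicting (4). This proves Theorem 3.1. ∎

## 4 Gravitational redshifts — the rigid ribbon

**Theorem 4.1.** *Let $G(t,s)$ be a Born-rigid cable on $[0,T]\times[0,L]$, parametrised by proper length, whose curvature vanishes nowhere. For every sufficiently large $K$ there are $\delta>0$ and a smooth Born-rigid ribbon $F(t,s,y)$, $|y|\le\delta$, with $F(t,s,0)=G(t,s)$ and*

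$$h=\cosh^2(Ky)\,ds^2+dy^2.\tag{11}$$

Use the normal exponential map of $G$ to pull $g$ back to a region of $\mathbb R^4$. Motions near $G$ are then $\mathbb R^4$-valued functions. Put $\mathbf n=\boldsymbol\kappa/|\boldsymbol\kappa|$, and let $\mathbf b$ be a unit normal to the world sheet which is orthogonal to $\mathbf n$.

### 4.1 Formal solution

Seek a series $F=G+y\mathbf b+\sum_{j\ge2}y^jF_j(t,s)$ satisfying

$$g(F_y,F_t)=0,\quad g(F_y,F_s)=0,\quad g(F_y,F_y)=1,\quad h_{ss}=\cosh^2(Ky).\tag{12}$$

These equations imply (11). On $y=0$ we have $F_*D_s=\mathbf e$, so (1) gives

$$\delta h_{ss}=2\,\mathbf e\big(g(\xi,\mathbf e)\big)-2|\boldsymbol\kappa|\,g(\xi,\mathbf n).\tag{13}$$

This vanishes for $\xi=\mathbf b$. Hence $G+y\mathbf b$ satisfies the first three equations of (12) with error $O(y)$, and the last with error $O(y^2)$.

Suppose inductively that these errors are $O(y^{j-1})$ and $O(y^j)$. Adding $y^jF_j$ changes the $y^{j-1}$ coefficients of the first three equations by

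$$j\,g(F_j,G_t),\qquad j\,g(F_j,G_s),\qquad 2j\,g(F_j,\mathbf b).$$

Choose these three components of $F_j$ to cancel the errors. The $y^j$ coefficient of $h_{ss}$ changes by (13) with $\xi=F_j$. Since $\boldsymbol\kappa\ne0$, the remaining component $g(F_j,\mathbf n)$ can cancel that error too. This completes the induction.

By Borel's lemma there is a smooth map $F^*$ with this Taylor series. The difference $E$ between (11) and the proper metric of $F^*$ vanishes to infinite order at $y=0$.

Now let $\mathbf n$ also denote the unit normal to the world volume of a ribbon, and put $\mathrm{II}(X,Y)=g(\nabla_XF_*Y,\mathbf n)$. For $F^*$ on $y=0$, we have $\mathrm{II}(D_s,D_s)=|\boldsymbol\kappa|$, and $\mathrm{II}(D_s,D_y)$ is independent of $K$.

The constant $K$ first enters the induction at $j=2$, where it contributes $-K^2/(2|\boldsymbol\kappa|)$ to $g(F_2,\mathbf n)$. It therefore contributes $-K^2/|\boldsymbol\kappa|$ to $\mathrm{II}(D_y,D_y)$. Thus on $y=0$,

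$$\det\mathrm{II}(D_i,D_j)=-K^2+(\text{a function independent of }K).$$

Fix $K$ large. On a sufficiently thin box $B=[0,T]\times[0,L]\times[-y_0,y_0]$, the map $F^*$ is a motion with

$$\mathrm{II}(D_s,D_s)>0,\qquad\det\mathrm{II}(D_i,D_j)<0.\tag{14}$$

The same holds for every $F$ in a small $C^4$ ball about $F^*$.

### 4.2 Linearised equation

Let $\mathcal F$ be the space of smooth maps $\xi:B\to\mathbb R^4$ vanishing on $y=0$. Let $\mathcal G$ be the space of smooth symmetric $2\times2$ matrices $f_{ij}$ on $B$ with $f_{ss}=0$ on $y=0$. Since $h_{ss}$ on $y=0$ depends only on the restriction of $F$ there,

$$P(\xi)=h(F^*+\xi)-h(F^*)$$

maps a small $C^4$ ball $\mathcal U\subset\mathcal F$ into $\mathcal G$.

**Lemma 4.2.** *The derivative of $P$ has a smooth tame family of right inverses on $\mathcal U$.*

*Proof.* Fix $F\in F^*+\mathcal U$ and $f\in\mathcal G$. Write $\bar g=F^*g$ for the metric induced by $F$, and $\bar\nabla$ for its connection. Seek a variation $F_*V+\phi\,\mathbf n$, with $V$ in the span of $D_s$ and $D_y$. By (1), we need

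$$\bar g(\bar\nabla_XV,Y)+\bar g(\bar\nabla_YV,X)-2\phi\,\mathrm{II}(X,Y)=f(X,Y)\tag{15}$$

for all $X,Y$ in that span.

By (14) there are two distinct real fields $X_\pm=D_y+\mu_\pm D_s$ with $\mathrm{II}(X_\pm,X_\pm)=0$. The functions $v_\pm=\bar g(V,X_\pm)$ determine $V$. Taking $X=Y=X_\pm$ in (15) eliminates $\phi$:

$$X_\pm(v_\pm)-\bar g(V,\bar\nabla_{X_\pm}X_\pm)=\tfrac12f(X_\pm,X_\pm).\tag{16}$$

Each $X_\pm$ is $\partial_y$ plus a combination of $\partial_t$ and $\partial_s$. So (16) is a pair of transport equations in $y$, coupled only through undifferentiated terms. The coefficients depend smoothly on the derivatives of $F$ up to third order.

Extend the coefficients and sources from the $(t,s)$-rectangle to a torus. For this use the linear extension operator of Seeley (1964), which is bounded in every $C^k$. Solve with $v_\pm=0$ on $y=0$, and restrict to $B$. Appendix A shows that the solution is a smooth tame function of the coefficients and sources.

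The symmetric forms which vanish on both $(X_+,X_+)$ and $(X_-,X_-)$ are the multiples of $\mathrm{II}$. So the whole of (15) holds once we set

$$\phi=\frac{2\bar g(\bar\nabla_{D_s}V,D_s)-f_{ss}}{2\,\mathrm{II}(D_s,D_s)}.$$

On $y=0$ we have $V=0$ and $f_{ss}=0$, and $D_s$ is tangent to $y=0$. Hence $\phi=0$ there, and the variation lies in $\mathcal F$.

Every other step above is a nonlinear differential operator or a tame linear map. The resulting right inverse is therefore smooth tame. ∎

### 4.3 Exact solution

I use the following form of the Nash–Moser theorem (Hamilton 1982, Theorem III.1.1.3). Let $P$ be a smooth tame map from an open subset of a tame Fréchet space to a tame Fréchet space. If its derivative has a smooth tame family of right inverses, then $P$ is locally surjective.

Seeley extension makes $C^\infty(B)$ a tame direct summand of the smooth functions on a torus, so it is tame. Subtracting the value at $y=0$ exhibits $\mathcal F$ and $\mathcal G$ as tame direct summands in turn. The map $P$ is a nonlinear differential operator, hence smooth tame. By Lemma 4.2, its image contains a neighbourhood of $0$ in $\mathcal G$.

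Let $\chi$ be a compactly supported cutoff equal to $1$ on $[-1,1]$. Because $E$ vanishes to infinite order at $y=0$, the function $\chi(y/\delta)E$ tends to $0$ in every $C^k$ as $\delta\to0$. For small $\delta$ there is therefore $\xi\in\mathcal U$ with

$$P(\xi)=\chi(y/\delta)E.$$

The motion $F^*+\xi$ equals $G$ on $y=0$, and has proper metric (11) for $|y|\le\delta$. This proves Theorem 4.1. ∎

*Proof of Theorem 1.1.* Apply Theorem 4.1 to the cable of Theorem 3.1. Reduce $\delta$ so that the ribbon stays in the given neighbourhood, and is embedded if the cable is. ∎

### 4.4 Application

*Example 1.* Take two comoving galaxies in any FLRW universe, and any compact interval of emission times from which radial light reaches the second galaxy. One rigid ribbon joins the galaxies throughout. By §3.2 the rays lying in it can be made arbitrarily dense among those exchanged. Their cosmological redshifts are entirely gravitational for the ribbon's particles, with no correction at either galaxy.

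*Example 2.* In Schwarzschild spacetime the emitter and receiver may move arbitrarily, the ray need not be radial, and it may cross the horizon. The residual Doppler factor of the fishing line is absent in every case.

## 5 Limits on the gravitational interpretation

### 5.1 Solid bodies

Theorem 1.1 fails for three-dimensional bodies, even without the end conditions. Part (a) below is a jet count of a kind familiar in embedding theory (Gromov & Rokhlin 1970). Part (b) follows from a known theorem, and was shown for spherically symmetric motions by Combi & Romero (2020).

**Proposition 5.1.** *No open set carries a three-dimensional Born-rigid motion in the following cases:*

*(a) for a residual set of Lorentzian metrics on $M$, in the Whitney $C^\infty$ topology;*

*(b) in an FLRW region where $H(\rho+p)\ne0$, with $H$ the Hubble rate, $\rho$ the total density and $p$ the total pressure.*

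*Proof.* (a) Such a motion gives locally $g=h_{ij}(X)\,dX^idX^j-\alpha\otimes\alpha$, where $\alpha=g(\mathbf u,\cdot)$. The $k$-jet of $g$ is then a polynomial in the $(k+1)$-jets of the $X^i$ and the $k$-jets of $\alpha$ and $h$. These supply at most

$$3\binom{k+5}4+4\binom{k+4}4+6\binom{k+3}3=\frac7{24}k^4+O(k^3)$$

parameters. The $k$-jets of all metrics have dimension $\frac{10}{24}k^4+O(k^3)$. For large $k$ the jets in question thus lie in a semialgebraic set of codimension greater than four, which is a finite union of submanifolds. By Thom's transversality theorem, applied in countably many charts, a residual set of metrics avoids it at every point.

(b) Wahlquist & Estabrook (1967; see also Hu 2010, §1.1) proved that a Born-rigid congruence with nonzero vorticity in a conformally flat spacetime is locally a Killing flow. A Killing field preserves $\rho$, and $\dot\rho=-3H(\rho+p)\ne0$. It is thus tangent to the slices of cosmic time and cannot be timelike. So the vorticity vanishes identically.

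The hypersurfaces orthogonal to $\mathbf u$ then have second fundamental form $\Theta=0$. The Codazzi equation makes $\mathbf u$ an eigenvector of the Ricci tensor. Since $\rho+p\ne0$, it must be the Hubble flow. But that flow has expansion $3H\ne0$. ∎

### 5.2 The straight galactic cable

The coil meets the light strip only along certain rulings and the sides. In general a cable cannot lie along the whole strip.

Consider the radial surface $-dt^2+R(t)^2d\chi^2$ of an FLRW universe with $\dot R>0$. MacLaurin's equation for the galactic cable is the condition $|dS|^2=1$ on this surface, written with $S$ as an independent variable.

Anchor the cable to the galaxy $\chi=0$. By Lemma 2.1, its rest spaces follow the geodesics orthogonal to that galaxy. On the geodesic starting at time $t_0$, put $R_0=R(t_0)$. Then

$$R^2\frac{d\chi}{dS}=R_0,\qquad\frac{d^2t}{dS^2}=-R\dot R\Big(\frac{d\chi}{dS}\Big)^2<0,\tag{17}$$

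and hence

$$S=\int_t^{t_0}\frac{R\,dt'}{\sqrt{R_0^2-R^2}},\qquad\chi=\int_t^{t_0}\frac{R_0\,dt'}{R\sqrt{R_0^2-R^2}}.$$

So the equation is solved by the Fermi coordinates of Klein & Randles (2011). For de Sitter spacetime the first integral has supremum $\pi/(2H)$, which is MacLaurin's maximal length.

**Proposition 5.2.** *Let a comoving galaxy at $\chi=0$ emit radially to one at $\chi=\chi_1$, for a conformal time of at least $2\chi_1$. No Born-rigid cable with these galaxies as particles contains the whole light strip.*

*Proof.* Otherwise there is a function $S$ on the strip with $|dS|^2=1$, constant on both sides. Its gradient curves are geodesics, orthogonal to each side they meet. Follow the one leaving the last emission event.

Let $\eta$ be conformal time. The geodesic is spacelike, so the retarded time $\eta-\chi$ decreases along it by less than $2\chi_1$ before it reaches $\chi_1$. It therefore reaches the receiver within the strip. By (17), $dt/dS<0$ there, so it is not orthogonal to the receiver. ∎

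### 5.3 Least acceleration

The particles of a fine coil accelerate strongly. If only one ray and the two end velocities are prescribed, as in Bunn and Hogg's proposal, the required acceleration can be found exactly.

**Theorem 5.3.** *Let a ray have affine range $[0,\Delta]$. Suppose the given end velocities measure frequencies $\nu_0$ and $\nu_1=\nu_0/(1+z)$. Every Born-rigid motion containing the ray and matching these velocities satisfies*

$$\max_{\rm ray}|\mathbf a|\ge\frac{|z|}{\nu_0\Delta}.$$

*Equality is attained by a rigid cable defined near the ray.*

*Proof.* With $\Theta=0$, equation (2) reads $d(\nu^{-1})/d\lambda=g(\mathbf a,\mathbf e)$. Its integral is $\nu_1^{-1}-\nu_0^{-1}=z/\nu_0$, which gives the bound.

For equality, let $\nu^{-1}$ be affine in $\lambda$. The future unit vectors measuring a given frequency form a paraboloid. So there is a smooth field $\mathbf u(\lambda)$ along the ray which measures $\nu(\lambda)$ and has the given end values. The surface $\exp(\tau\mathbf u)$ is Lorentzian near the ray, and its second fundamental form vanishes on $(\mathbf u,\mathbf u)$ there.

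Prescribe $S=\int\nu\,d\lambda$ on the ray. The only unit spacelike covector of the surface taking the value $\nu$ on $\mathbf k$ is $g(\mathbf e,\cdot)$, where $\mathbf e=\mathbf k/\nu-\mathbf u$. The characteristic direction $\mathbf e$ is transverse to the ray. So $|dS|^2=1$ has a smooth solution nearby, defining a rigid cable with velocity $\mathbf u$ on the ray.

Along the ray its acceleration has no component normal to the surface. Hence $\mathbf a=g(\mathbf a,\mathbf e)\,\mathbf e=\dfrac{z}{\nu_0\Delta}\,\mathbf e$. ∎

For comoving galaxies, $\nu=dt/d\lambda\propto1/R$. In an expanding universe the least acceleration is therefore

$$\boxed{\,a_{\min}=\frac{R(t_{\rm rec})-R(t_{\rm em})}{\int R\,dt}=\frac{\int HR\,dt}{\int R\,dt}\,}$$

with the integrals taken from emission to reception. In de Sitter spacetime this is $H$ at every redshift. In the Einstein–de Sitter universe it rises from $H_0$ to $\frac52H_0$ as $z$ runs from $0$ to $\infty$.

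## 6 Conclusions

Every redshift, in every smooth four-dimensional spacetime, is purely gravitational for an exactly Born-rigid family of observers which includes the emitter and receiver. The family can be two-dimensional, and can persist throughout any finite period of observation. In general it cannot be three-dimensional. A single cosmological redshift requires only an acceleration equal to a mean Hubble rate.

These statements are kinematic. The motions must be arranged in advance, and they are far less natural than the Hubble flow. The ribbons are thin and saddle-shaped, so the existence problem for the closed surfaces of Epp, Mann and McGrath is not settled here.

## Appendix A: Tame estimate for the transport system

On $\mathbb T^2\times[-y_0,y_0]$, consider

$$\partial_yv_\pm+Y_\pm\cdot\nabla v_\pm+(Wv)_\pm=f_\pm,\qquad v|_{y=0}=0,$$

where $\nabla$ acts along the torus. Write $c=(Y_+,Y_-,W)$ for the real coefficients, and $\|\cdot\|_k$ for the $C^k$ norm. Assume $\|c\|_1$ is bounded.

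Integrating each equation along its own characteristics gives a linear Volterra system. This has a unique smooth solution $v=\mathcal S(c,f)$ on the whole slab. I claim that

$$\|v\|_k\le C_k\big(\|f\|_k+\|c\|_k\|f\|_1\big),\qquad k\ge1.\tag{18}$$

Let $|v|_k$ be the $C^k$ norm on the torus at height $y$. Apply up to $k$ tangential derivatives to the system, and use the interpolation inequality

$$\|\partial^i\phi\,\partial^j\psi\|_0\le C\big(\|\phi\|_{i+j}\|\psi\|_0+\|\phi\|_0\|\psi\|_{i+j}\big).$$

The commutator and coupling terms are bounded by $C_k(|v|_k+\|c\|_k|v|_1)$. Integrate along the characteristics and apply Grönwall's inequality. This gives first $|v|_1\le C\|f\|_1$, and then the bound (18) for $|v|_k$.

The equation itself now bounds $\partial_yv$, proving (18) for $k=1$. For $k\ge2$, it expresses a derivative of order $k$ involving $y$ as a bounded combination of order-$k$ derivatives with one fewer $y$. The remainder is at most

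$$C_k\big(\|f\|_{k-1}+\|v\|_{k-1}+\|c\|_{k-1}\|v\|_1\big).$$

Induction on the number of $y$-derivatives and on $k$ proves (18).

Finally, subtracting two systems gives

$$\mathcal S(c',f')-\mathcal S(c,f)=\mathcal S\big(c',\,f'-f-(c'-c)\cdot(\nabla v,v)\big).$$

With (18), this shows that $\mathcal S$ is continuous and differentiable, with derivative $\mathcal S\big(c,\,\delta f-\delta c\cdot(\nabla v,v)\big)$. This is a composition of tame maps, and by induction so is every higher derivative. Hence $\mathcal S$ is smooth tame.
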